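\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]

\begin{document}

\begin{center}{\bf\large Gradient estimates without a strong maximum principle for elliptic PDE with natural growth}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \noindent{\bf Abstract}. We prove H\"older gradient estimates for uniformly elliptic quasilinear and fully nonlinear equations with quadratic growth in the gradient, whose principal part is only $\alpha$-H\"older continuous in the gradient, for every $\alpha>2/(3+\sqrt{1+8/n})$. This number is less than $1/2$ in all dimensions. We show that below $1/2$ the strong maximum principle for the gradient, on which the classical proofs rest, is false. We replace it by an average over the supporting planes of the range of the gradient. We also obtain a Liouville theorem, and existence and multiplicity of classical solutions. For $n\ge4$ the gradient estimate fails at $\alpha=1/3$.}

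\section{Introduction and Main Results}

This paper is concerned with regularity and classical solvability for uniformly elliptic equations with natural (quadratic) growth in the gradient. Sirakov \cite{S1}, \cite{S2} showed that $L^\infty$ bounds for such equations follow from ellipticity alone, even in the noncoercive case; see also \cite{NS}. To pass from an $L^\infty$ bound to a classical solution one needs a H\"older estimate for the gradient. When the principal part depends on the gradient, as in
\begin{equation}\label{quasi}
a_{ij}(x,u,Du)\,\partial_{ij}u=b(x,u,Du),
\end{equation}
this is the step at which the classical theory differentiates the coefficients. We ask how much of that smoothness is needed.

We consider viscosity solutions, in dimension $n\ge3$, of
\begin{equation}\label{main}
F(D^2u,Du,u,x)=b(x,u,Du),
\end{equation}
where $F,b$ are continuous and, for some $\alpha,\beta\in(0,1]$,
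\begin{itemize}
\item[(H1)] $F(0,p,z,x)=0$, $\ \Mm(X-Y)\le F(X,p,z,x)-F(Y,p,z,x)\le\Mp(X-Y)$;
\item[(H2)] $|F(X,p,z,x)-F(X,q,t,y)|\le C_0\big(|p-q|^\alpha+|z-t|^\beta+|x-y|^\beta\big)\|X\|$;
\item[(H3)] $|b(x,z,p)|\le\mu(1+|p|^2)$.
\end{itemize}
Here $\mathcal{M}^\pm$ are Pucci's operators with constants $0<\lambda\le\Lambda$. No convexity is assumed, so Isaacs equations are included.

The following is known.
\begin{enumerate}
\item The H\"older gradient estimate of Ladyzhenskaya and Ural'tseva holds for \eqref{quasi} if the $a_{ij}$ are of class $C^1$ (\cite{LU}, \cite[Chapter 13]{GT}). In the plane ellipticity suffices \cite[Chapter 12]{GT}. For $n\ge3$ it does not, by Safonov's example \cite{Saf}.
\item If the principal part does not depend on the gradient, there are $C^{1,\gamma}$ estimates under very weak hypotheses. See Caffarelli \cite{C}, Krylov \cite{K} and, for natural growth, Nornberg \cite{N}.
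\item The method of doubling the variables, in the work of Trudinger \cite{T1}, \cite{T2} and of Ishii and Lions \cite{IL}, allows H\"older moduli in the principal part. Its characteristic exponent is $1/2$.
\end{enumerate}

The classical proofs show that a derivative of $u$, or $|Du|$, cannot come close to its supremum at an interior point unless $u$ is almost affine. In other words, they rely on a quantitative strong maximum principle for the gradient. We shall see that this principle is false for every $\alpha<1/2$, even for polynomial-exponential solutions.

It would be natural to conclude that regularity ends at $1/2$. Our main result says that it does not, in any dimension. Set
$$
\alpha_n=\frac{2}{3+\sqrt{1+8/n}}<\frac12 .
$$
For instance $\alpha_4=1-1/\sqrt3=0.422\ldots$

\begin{theo}\label{treg}
Assume (H1)--(H3), with $\alpha>\alpha_n$ and any $\beta>0$. Let $u\in C(B_1)$ be a viscosity solution of \eqref{main} with $|u|\le M_0$. Then
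$$
\|u\|_{C^{1,\gamma}(B_{1/2})}\le C,
$$
where $\gamma>0$ depends only on $n,\lambda,\Lambda$, and $C$ depends also on $\alpha,\beta,C_0,\mu,M_0$.
\end{theo}

Let $\cF(\delta)$ be the class of operators $F(X,p)$ which satisfy (H1) and
$$|F(X,p)-F(X,q)|\le\delta|p-q|^\alpha\|X\|.$$
Theorem \ref{treg} is deduced from the following Liouville theorem.

\begin{theo}\label{tliou}
If $\alpha>\alpha_n$ and $F\in\cF(C_0)$, then every globally Lipschitz viscosity solution of $F(D^2u,Du)=0$ in $\R^n$ is affine.
\end{theo}

As a consequence, the existence result of \cite{S1} and the non-uniqueness result of \cite{S2} have counterparts for the quasilinear class \eqref{quasi}.

\begin{theo}\label{tdir}
Let $\Omega$ be a smooth bounded domain. Assume that $F=a_{ij}(x,z,p)X_{ij}$ satisfies (H1), and satisfies (H2) with $\alpha>\alpha_n$ for $z,t$ in bounded sets.

(i) Let $b$ be locally H\"older continuous in $\overline\Omega\times\R\times\R^n$ and satisfy (H3) for $z$ in bounded sets. Assume $z\,b(x,z,0)>0$ for large $|z|$. Then for each smooth $g$ equation \eqref{quasi} has a solution $u\in C^2(\overline\Omega)$ with $u=g$ on $\partial\Omega$.

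(ii) Let $c,h,M\in C^\beta(\overline\Omega)$, $c\gneqq0$, $h\ge0$, and $\mu_1I\le M\le\mu_2I$ with $\mu_1>0$. If $\|c\|_{L^n}+\|h\|_{L^n}$ is small, in terms of $n,\lambda,\mu_2,\Omega$, then
$$
-a_{ij}(x,u,Du)\partial_{ij}u=c(x)u+\langle M(x)Du,Du\rangle+h(x)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
$$
has at least two nonnegative solutions in $C^2(\overline\Omega)$.
\end{theo}

Two examples delimit these results. The first rules out the classical method. The second shows that some restriction on $\alpha$ is necessary; it uses a well-known function, which appears in \cite{M} as a singular minimizer of a degenerate functional.

\begin{theo}\label{tex}
(i) For each $\alpha<1/2$ and $n\ge3$ there are $C_0$, $F\in\cF(C_0)$ and a real analytic solution of $F(D^2u,Du)=0$ in a ball, such that $|Du|$ is not constant and attains its maximum at the center.

(ii) For $n\ge4$ there is a uniformly elliptic equation $a_{ij}(Du)\partial_{ij}u=0$, with $a_{ij}\in C^{1/3}(\R^n)$, which has a Lipschitz viscosity solution in $\R^n$ that is not $C^1$.
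\end{theo}

The novelty of Theorems \ref{treg}--\ref{tdir} lies in the range $\alpha<1/2$, where for $n\ge4$ we know of no earlier result. We do not determine the optimal exponent: for $n\ge4$ the range $1/3<\alpha\le\alpha_n$ is left open.

The idea of the proof is the following. Let $K$ be the convex hull of the range of $Du$ at a singular point. The usual argument cuts a prescribed cap off $K$ (for this point of view see \cite{DS}, \cite{M}), and this is what Theorem \ref{tex}(i) forbids. We prove instead that a cap which cannot be cut off has a fairly large preimage under $Du$. Averaging over all supporting planes then shows that there is no room in a ball for all these preimages.

We use four auxiliary results. Since the left side of (H2) is at most $2n\Lambda\|X\|$, (H2) persists when $\alpha$ is decreased, and we assume from now on that $\alpha<1/2$. In the first three propositions the constants depend only on $n,\lambda,\Lambda,\alpha$.

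\begin{prop}\label{ptpi} (two-point inequality, TPI)
There are $\omega_0,C>0$ with the following property. Let $u$ solve \eqref{main}, with (H1), and let
$$u(y)-u(x)-\Psi(y-x)+\phi(x)$$
have a local maximum at $(x,y)$, near which $\Psi,\phi$ are $C^2$. Set
$$q=D\Psi(y-x),\quad p=q+D\phi(x),\quad P=\Mm(D^2\phi(x)),$$
and $f=|b(y,u(y),q)|+|b(x,u(x),p)|$. Assume that for some $0<\omega\le\omega_0$
$$|F(X,q,u(y),y)-F(X,p,u(x),x)|\le\omega\|X\|\quad\mbox{for all }X,$$
and that $D^2\Psi(y-x)\le AI$ on some hyperplane, where $A\ge0$. Let $\nu\ge0$ be the negative part of the least eigenvalue of $D^2\Psi(y-x)$. Then
$$2\lambda\nu+P^+\le CA\omega^2+2f+2P^-.$$
\end{prop}

The next two propositions have a common setting. Fix $0<\theta_1\le\dots\le\theta_{n-1}\le1$, write $\xi=(\xi',s)\in\R^{n-1}\times\R$, and set
$$
Q(\xi')=\sum_{i<n}\frac{\xi_i^2}{\theta_i^2},\qquad\Gamma=\{\xi:\ s\ge0,\ Q(\xi')\le s^2\}.
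$$
Let $w$ be a Lipschitz solution in $\R^n$ of $F(D^2w,Dw)=0$, $F\in\cF(\delta)$. Set $k=\max\{1,\delta^2/\theta_2^2\}$ and assume
\begin{equation}\label{setting}
w(x+\xi)\le w(x)\ \ (x\in\R^n,\ \xi\in\Gamma),\qquad\esup_{B_1}\partial_nw>-\frac12,\qquad2\delta k^\alpha\le\omega_0 .
\end{equation}
For $\xi\in\Gamma$ let
$$W(x,\xi)=w(x)-w(x+\xi)+8Q(\xi')/s,\qquad W(x,0)=0.$$
This function is continuous and nonnegative.

\begin{prop}\label{phopf} (Hopf-type lemma, HL)
There is a small $c_1>0$ such that, with $r=c_1k^{-1/(2\alpha)}$, we have $W(\bar x,\bar\xi)<r$ for some $\bar x\in B_2$ and some $\bar\xi=(\bar\xi',r)\in\Gamma$.
\end{prop}

\begin{prop}\label{pgl} (growth lemma, GL)
With $\kappa=\frac n{2\alpha}+\frac1{1-\alpha}$,
$$
\big|\{x\in B_3:\ \partial_nw(x)\ge-C\}\big|\ge c\,k^{-\kappa}\,\frac{\theta_1\cdots\theta_{n-1}}{\theta_1\theta_2}.
$$
\end{prop}

The hypothesis $\alpha>\alpha_n$ is used only through the equivalent inequality
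\begin{equation}\label{key}
\kappa(1-2\alpha)<1,\qquad\mbox{that is,}\qquad n(1-\alpha)(1-2\alpha)<2\alpha^2 .
\end{equation}

\begin{prop}\label{pflat} (regularity of flat solutions)
There are $\gamma=\gamma(n,\lambda,\Lambda)\in(0,1)$ and $\varepsilon_0,C>0$, depending also on $C_0,\alpha$, with the following property. Let $F(X,p,x)$ satisfy (H1) and
$$|F(X,p,x)-F(X,q,y)|\le(C_0|p-q|^\alpha+\varepsilon_0)\|X\|\quad\mbox{in }B_r.$$
Assume $|F(D^2u,Du,x)|\le\varepsilon_0\varepsilon/r$ in the viscosity sense and $|u-\ell|\le\varepsilon r$ in $B_r$, where $\ell$ is affine and $0<\varepsilon\le\varepsilon_0$. Then
$$|Du-D\ell|+r^\gamma[Du]_{\gamma}\le C\varepsilon\quad\mbox{in }B_{r/2}.$$
\end{prop}

The TPI is a variant of the matrix estimate of Ishii and Lions \cite{IL}. What matters here is that $D^2\Psi$ need be bounded only on a hyperplane, so that $\theta_1$ does not enter $k$. The HL is an application of their method. The GL combines it with sliding paraboloids, as in \cite{Sav}. Proposition \ref{pflat} is the compactness argument of \cite{C}. The use of caps and their volumes is borrowed from convex geometry, see for instance \cite{BL}. The $L^\infty$ bound in Theorem \ref{tdir}(ii) is obtained by the argument of \cite{S2}.

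\section{Proofs}

\noindent{\it Proof of Proposition \ref{ptpi}}. Write $F_1=F(\cdot,q,u(y),y)$ and $F_2=F(\cdot,p,u(x),x)$. By the theorem on sums \cite[Theorem 3.2]{CIL} there are matrices $X,Y$, and $B$ as close as we wish to $D^2\Psi(y-x)$, such that
\begin{equation}\label{sums}
Yv\cdot v-Xv'\cdot v'\le B(v-v')\cdot(v-v')\qquad(v,v'\in\R^n),
\end{equation}
$$F_1(Y)\ge-f_1,\qquad F_2(X)\le f_2-P,$$
where $f_1,f_2\ge0$ and $f_1+f_2=f$. We argue as if $B=D^2\Psi(y-x)$, since the resulting errors in $A$ and $\nu$ can be sent to zero at the end.

Taking $v'=\pm v$ in \eqref{sums} we get $N:=X-Y\ge0$ and $\|N\|\ge4\nu$. Fix $t\in(0,1]$ and set $m=\|N\|/t+tA$. Let $e$ be a unit vector in the given hyperplane, and $e_0$ its unit normal. The choice $v'=e$, $v=(1\pm t)e$ gives $|Ye\cdot e|\le m$. The choice $v'=e_0$, $v=e_0\pm te$ then gives $|Ye_0\cdot e|\le m$. Hence
$$Y=\sigma\,e_0\otimes e_0+Y',\qquad\|Y'\|\le2m.$$
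The equation controls $\sigma$. If $\sigma<0$, then $-f_1\le F_1(Y)\le-\lambda|\sigma|+Cm$. If $\sigma>0$, then $f_2-P\ge F_2(Y)\ge\lambda\sigma-Cm$. So $\|Y\|\le C_1(m+f+P^-)$, and
$$
\lambda\|N\|\le F_2(X)-F_2(Y)\le f-P+\omega\|Y\|\le f-P+C_1\omega(m+f+P^-).
$$
Take $\omega_0=\min\{1,\lambda/2\}/C_1$ and $t=2C_1\omega/\lambda$. Then $C_1\omega m=\frac\lambda2\|N\|+CA\omega^2$, and the result follows.\hfill$\Box$
\bigskip

\noindent{\it Proof of Proposition \ref{phopf}}. The second derivative of $Q(\xi')/s$ in the direction $(\eta',\sigma)$ equals $2Q(\eta'-\sigma\xi'/s)/s$. It vanishes in the direction $\xi$. Also, for $\xi\in\Gamma\setminus\{0\}$,
\begin{equation}\label{hess}
D^2\big(Q(\xi')/s\big)\le\frac4{\theta_2^2s}\,I\quad\mbox{on the hyperplane }\{\eta_1=0\}.
\end{equation}

Assume for contradiction that $W(x,\xi)\ge r$ whenever $x\in B_2$, $\xi\in\Gamma$, $s=r$. Let
$$\psi(s)=\tfrac12(s+s^{1+\alpha}r^{-\alpha}),$$
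so that $s/2\le\psi(s)\le s$ on $[0,r]$. Fix $x_0\in B_1$. We claim that
\begin{equation}\label{barrier}
W(x,\xi)-\psi(s)+r|x-x_0|^2\ge0\qquad\mbox{if }|x-x_0|\le1,\ \xi\in\Gamma,\ s\le r.
\end{equation}
This holds when $s=0$, $s=r$ or $|x-x_0|=1$. It also holds when $Q(\xi')=s^2$, since then $W\ge8s$. So a negative minimum would be attained at an interior point, at which $r|x-x_0|^2\le s$.

At that point we apply the TPI to $w$, with $\Psi=8Q(\xi')/s-\psi(s)$ and $\phi=-r|x-x_0|^2$. Since $|D\phi|\le2\sqrt{rs}$, we may take
$$\omega=2\delta(rs)^{\alpha/2}\le\omega_0,\qquad A=32/(\theta_2^2s).$$
Testing $D^2\Psi$ in the direction $\xi$ and using $|\xi|^2\le2s^2$, we find $\nu\ge\psi''(s)/2\ge\frac\alpha4s^{\alpha-1}r^{-\alpha}$. Therefore
$$s^{\alpha-1}r^{-\alpha}\le Ck\,r^\alpha s^{\alpha-1}+Cr.$$
This gives $1\le Ckr^{2\alpha}+Cr^2$, which is false if $c_1$ is small. Thus \eqref{barrier} holds.

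For $x=x_0$ and $\xi=se_n$, \eqref{barrier} gives $w(x_0)-w(x_0+se_n)\ge s/2$. So $\partial_nw\le-1/2$ a.e.\ in $B_1$, contrary to \eqref{setting}.\hfill$\Box$
\bigskip

\noindent{\it Proof of Proposition \ref{pgl}}. Let $r,\bar x$ be given by the HL. Set
$$\rho=r\,k^{-1/(2-2\alpha)},\qquad\tau=2r/\rho^2,$$
$$
V(x)=\min_{\xi\in\Gamma}\Big\{W(x,\xi)+\frac{16}r(s-r)^2\Big\}.
$$
Then $V$ is continuous, $V\ge0$ and $V(\bar x)<r$. If $V(x)\le2r$, any minimizing $\xi$ satisfies
\begin{equation}\label{pair}
\frac r2\le s\le\frac{3r}2,\qquad Q(\xi')\le\frac{s^2}2,\qquad w(x)-w(x+\xi)\le2r.
\end{equation}
In particular $\xi$ is interior to $\Gamma$.
\smallskip

{\it Step 1.} Let $\phi\in C^2$ touch $V$ from below at a point $x$ where $V(x)\le2r$ and $|D\phi(x)|\le4r/\rho$. We apply the TPI with $\Psi=8Q(\xi')/s+16(s-r)^2/r$. By \eqref{hess} and \eqref{setting} we may take
$$A=C/(\theta_2^2r),\qquad\omega=2\delta(r/\rho)^\alpha\le2\delta k^\alpha\le\omega_0.$$
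Since $k=(r/\rho)^{2-2\alpha}$, we obtain
\begin{equation}\label{super}
\Mm(D^2\phi(x))\le\frac{Ck}r\Big(\frac r\rho\Big)^{2\alpha}\le C\tau .
\end{equation}

{\it Step 2.} Let $T$ be the set of all points at which $V+\frac\tau2|\cdot-a|^2$ attains its minimum over $\R^n$, for some $a\in\overline B_\rho(\bar x)$. This minimum is at most $2r$. So at such a point $x$ we have $V(x)\le2r$ and $|x-a|<2\rho$, and $T$ is a compact subset of $B_{3\rho}(\bar x)$. We claim that
\begin{equation}\label{abp}
|T|\ge c\rho^n .
\end{equation}
The function $\chi(a)=\max_x\{a\cdot x-|x|^2/2-V(x)/\tau\}$ is convex. Let it be twice differentiable at $a\in B_\rho(\bar x)$. The maximum is then attained at $x=D\chi(a)\in T$. Suppose $D^2\chi(a)e\cdot e<\sigma$ for a unit vector $e$. For $y$ near $x$ and $t=(y-x)\cdot e/\sigma$,
$$
\frac{|y|^2}2+\frac{V(y)}\tau\ge(a+te)\cdot y-\chi(a+te)\ge a\cdot y-\chi(a)+\frac{((y-x)\cdot e)^2}{2\sigma},
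$$
with equality at $y=x$. So $V$ is touched from below at $x$ by a polynomial with gradient $\tau(a-x)$ and Hessian $\tau(\sigma^{-1}e\otimes e-I)$. By \eqref{super}, $\sigma\ge c$.

Hence $D^2\chi\ge cI$ in $B_\rho(\bar x)$, almost everywhere and so, by convexity, as a measure. It follows that $|D\chi(a)-D\chi(a')|\ge c|a-a'|$, which gives \eqref{abp}.
\smallskip

{\it Step 3.} Let $\Pi=\{\xi:\ |\xi_i|\le\theta_i\ (i<n),\ |s|\le1\}$. Take $x\in T$ and $\xi$ as in \eqref{pair}. By monotonicity, the oscillation of $w$ on
$$(x+\Gamma)\cap(x+\xi-\Gamma)\subset x+2r\Pi$$
is at most $2r$. By \eqref{pair} this set contains the box $x+\xi/2+c_2r\Pi$, where $c_2=c_2(n)$. We integrate $-\partial_nw\ge0$ over the vertical segments of this box and use Chebyshev's inequality. This gives $\partial_nw\ge-2/c_2$ on at least half of the box, hence on a subset of $x+2r\Pi$ of measure $cr^n\theta_1\cdots\theta_{n-1}$.

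Choose a maximal family $x_1,\dots,x_J\in T$ such that the boxes $x_j+2r\Pi$ are disjoint. The boxes $x_j+4r\Pi$ cover $T$. Each meets $B_{3\rho}(\bar x)$ in a set of measure at most $Cr^2\theta_1\theta_2\rho^{n-2}$. By \eqref{abp}, $J\ge c(\rho/r)^2/(\theta_1\theta_2)$. All these boxes lie in $B_3$, as $c_1$ is small. We sum over $j$ and note that $r^n(\rho/r)^2=c_1^nk^{-\kappa}$.\hfill$\Box$
\bigskip

\noindent{\it Proof of Proposition \ref{pflat}}. By scaling, $r=1$. Bounded solutions of $G(D^2v)=0$, where $G$ satisfies (H1), have interior $C^{1,2\gamma}$ estimates for some $\gamma=\gamma(n,\lambda,\Lambda)$, see \cite[Corollary 5.7]{CC}. Fix $\sigma\in(0,1/2)$ such that each such solution with $|v|\le1$ in $B_1$ is within $\sigma^{1+\gamma}/2$ of an affine function in $B_\sigma$.

We claim that for small $\varepsilon_0$ the hypotheses, even with $\varepsilon\le2\varepsilon_0$, imply $|u-\ell'|\le\sigma^{1+\gamma}\varepsilon$ in $B_\sigma$ for some affine $\ell'$. If not, take counterexamples $u_j,F_j,\ell_j,\varepsilon_j$ with $\varepsilon_0\to0$. The functions $v_j=(u_j-\ell_j)/\varepsilon_j$ satisfy $|v_j|\le1$, $\Mm(D^2v_j)\le o(1)$ and $\Mp(D^2v_j)\ge-o(1)$. By the Krylov--Safonov estimate a subsequence converges locally uniformly. Along a further subsequence $\varepsilon_j^{-1}F_j(\varepsilon_jX,D\ell_j,0)\to G(X)$. The limit of $v_j$ solves $G(D^2v)=0$, a contradiction.

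The hypotheses are reproduced with $(r,\varepsilon)$ replaced by $(\sigma r,\sigma^\gamma\varepsilon)$. We conclude by iterating the claim at each point of $B_{1/2}$, starting from a ball of radius $1/2$.\hfill$\Box$
\bigskip

\noindent{\it Proof of Theorem \ref{tliou}}. Assume there is a solution which is $L$-Lipschitz and not affine.
\smallskip

{\it Step 1. A minimal solution.} Set $\mathrm{fl}(v,r)=r^{-1}\min_\ell\sup_{B_r}|v-\ell|$, where $\ell$ runs over affine functions. Let $\mathcal U$ be the set of $L$-Lipschitz functions $v$ on $\R^n$ such that $v(0)=0$, $v$ solves an equation in $\cF(C_0)$, and $\mathrm{fl}(v,r)\ge\varepsilon_0$ for all $r>0$. The class $\cF(C_0)$ is compact under locally uniform convergence, and invariant under $F\mapsto rF(X/r,p)$. So $\mathcal U$ is compact, and invariant under $v\mapsto v(rx)/r$.

By Proposition \ref{pflat}, an entire solution with $\mathrm{fl}(\cdot,R_j)\le\varepsilon_0$ along a sequence $R_j\to\infty$ is affine. Hence the blow-down limits of the given solution belong to $\mathcal U$, and $\mathcal U\ne\emptyset$.

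Let $u$ minimize over $\mathcal U$ the lower semicontinuous functional
$$\int_{S^{n-1}}\esup_{\R^n}\partial_ev\;de .$$
If $v\in\mathcal U$ is a limit of $u(r_jx)/r_j$ with $r_j\to0$, then for all $e$ and $r$
$$\esup_{\R^n}\partial_ev\le\esup_{B_r}\partial_eu\le\esup_{\R^n}\partial_eu.$$
By minimality and continuity in $e$, these are equalities. So, if $K$ is the closed convex hull of the essential range of $Du$,
\begin{equation}\label{minimal}
\esup_{B_r}Du\cdot\xi=\max_{q\in K}q\cdot\xi\qquad\mbox{for all }r>0,\ \xi\in\R^n .
\end{equation}

For $\eta\in\R^{n-1}$ write $\hat\eta=(\eta,1)$. For $p\in K$ and $\zeta\ge0$ define
$$
H(\eta)=\max_{q\in K}q\cdot\hat\eta,\qquad Z(p,\eta)=H(\eta)-p\cdot\hat\eta\ge0,
$$
$$
\Theta(p,\zeta)=\{\eta:\ |\eta|\le1,\ Z(p,\eta)\le\zeta\}.
$$
The set $\Theta(p,\zeta)$ is compact and convex. It describes the supporting planes of $K$ which pass close to $p$.
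\smallskip

{\it Step 2. From ellipsoids to cones.} Let $\Theta(p,\zeta)$ contain an ellipsoid $\eta_0+E$ with center $\eta_0$ and semiaxes $\theta_1\le\dots\le\theta_{n-1}$. Let $O$ be an orthogonal map of $\R^{n-1}$ with $O\{Q\le1\}=E$, and let $Sx=(Ox'+x_n\eta_0,x_n)$. Then $|\det S|=1$ and $\|S\|,\|S^{-1}\|\le2$. For $t>2\zeta$ set
\begin{equation}\label{defw}
w(x)=t^{-1}\big(u(Sx)-p\cdot Sx-\zeta x_n\big).
\end{equation}
Since $(q-p)\cdot\hat\eta\le\zeta$ for $q\in K$ and $\eta\in\Theta(p,\zeta)$, the function $w$ is nonincreasing along $\Gamma$. By \eqref{minimal},
$$\esup_{B_1}\partial_nw=\frac{Z(p,\eta_0)-\zeta}t>-\frac12 .$$
Finally, $w$ solves an equation in $\cF(\delta)$ with $\delta=8C_0t^\alpha$, and with ellipticity constants $\lambda/4,4\Lambda$. So the HL and the GL apply to $w$ as soon as $\delta k^\alpha$ is small.
\smallskip

{\it Step 3. There are no vertices.} We show that
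\begin{equation}\label{novertex}
\sup_{p\in K}|\Theta(p,\zeta)|\to0\quad\mbox{as }\zeta\to0.
\end{equation}
If not, by compactness some $\Theta(p,0)$ has positive measure, and so contains a ball. We use Step 2 with this ball and $\zeta=0$, and set $w_0(x)=u(Sx)-p\cdot Sx$. For small $t$ we have $k=1$. The HL for $w_0/t$ gives $\bar x\in B_2$ and $\bar\xi=(\bar\xi',c_1)$ such that
$$0\le w_0(\bar x)-w_0(\bar x+\bar\xi)\le c_1t,\qquad Q(\bar\xi')\le c_1^2/8.$$
Letting $t\to0$ we find $\bar x$, and $\bar\xi$ interior to $\Gamma$, with $w_0(\bar x+\bar\xi)=w_0(\bar x)$.

Now $w_0\le w_0(\bar x)$ in $\bar x+\Gamma$. By the strong maximum principle for Pucci's operators, $w_0$ is constant in this cone. If $y$ is interior to the cone, then $w_0\ge w_0(y)$ in $y-\Gamma$, with equality at the interior point $\bar x$. So $w_0$ is constant in $y-\Gamma$ as well. These cones cover $\R^n$. Hence $u$ is affine, which contradicts $u\in\mathcal U$.
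\smallskip

{\it Step 4. The preimage of a cap is large.} By Alexandrov's theorem $H$ is twice differentiable almost everywhere. So for some $R$ the compact set
$$
G=\{|\eta|\le\tfrac12:\ H(\eta+\sigma)+H(\eta-\sigma)-2H(\eta)\le R|\sigma|^2\ \mbox{ for }|\sigma|\le\tfrac12\}
$$
has positive measure. For $\eta\in G$ and $\zeta>0$ define
\begin{align*}
m(\eta,\zeta)&=\big|\{x\in B_6:\ Z(Du(x),\eta)\le\zeta\}\big|,\\
\mathcal V(\eta,\zeta)&=\max\big\{|\Theta(p,\zeta)|:\ p\in K,\ Z(p,\eta)\le\zeta\big\}.
\end{align*}
By upper semicontinuity the maximum is attained, and $\mathcal V$ is measurable. We claim that there are $C_*>1$ and a function $g$, with $g(\zeta)\to\infty$ as $\zeta\to0$, such that
\begin{equation}\label{lower}
m(\eta,C_*\zeta)\ge g(\zeta)\,\mathcal V(\eta,\zeta)\qquad\mbox{for }\eta\in G\mbox{ and small }\zeta.
\end{equation}
Below, constants may depend on $R,L,C_0$, but not on $\eta$ or $\zeta$.

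Let $p$ realize $\mathcal V(\eta,\zeta)$. If $|\sigma|^2\le\zeta/R$, then
$$Z(p,\eta+\sigma)+Z(p,\eta-\sigma)\le R|\sigma|^2+2Z(p,\eta)\le3\zeta.$$
Both terms on the left are nonnegative, so $\Theta(p,3\zeta)$ contains a ball of radius $\sqrt{\zeta/R}$. By John's lemma there is an ellipsoid with
$$\eta_0+E\subset\Theta(p,3\zeta)\subset\eta_0+(n-1)E.$$
Its semiaxes satisfy
\begin{equation}\label{axes}
\theta_1\ge c\sqrt\zeta,\qquad\theta_1\cdots\theta_{n-1}\ge c\,\mathcal V(\eta,\zeta).
\end{equation}
We use Step 2 with $3\zeta$ in place of $\zeta$, and $t=7\zeta$. Then $\delta=C\zeta^\alpha$ and $k\le C\zeta^{2\alpha-1}$, so that $\delta k^\alpha\le C\zeta^{2\alpha^2}$ is small. By the GL, the inequality $(Du-p)\cdot\hat\eta_0\ge-C\zeta$ holds on a subset of $B_6$ of measure at least
$$
c\,\frac{k^{-\kappa}}{\theta_1\theta_2}\,\mathcal V(\eta,\zeta).
$$
To return from $\eta_0$ to $\eta$, write $n\eta_0=\eta+(n-1)\eta_1$. Then $\eta_1\in\eta_0+E$. If $q\in K$ and $(q-p)\cdot\hat\eta_0\ge-C\zeta$, we get
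$$
Z(q,\eta)=Z(p,\eta)-n(q-p)\cdot\hat\eta_0+(n-1)(q-p)\cdot\hat\eta_1\le C_*\zeta .
$$
It remains to see that $k^{-\kappa}/(\theta_1\theta_2)\to\infty$, uniformly in $\eta$. If $k=1$, this quantity is at least $1/\theta_1\ge c|\Theta(p,3\zeta)|^{-1/(n-1)}$, and we use \eqref{novertex}. If $k>1$, then by \eqref{axes}
$$
\frac{k^{-\kappa}}{\theta_1\theta_2}\ge\frac{\theta_2^{2\kappa-2}}{\delta^{2\kappa}}\ge c\,\zeta^{\kappa(1-2\alpha)-1},
$$
and we use \eqref{key}. This proves \eqref{lower}.
\smallskip

{\it Step 5. Averaging.} If $\eta\in G\cap\Theta(q,\zeta)$, then $\mathcal V(\eta,\zeta)\ge|\Theta(q,\zeta)|$. So by Fubini's theorem
$$
\int_G\frac{m(\eta,\zeta)}{\mathcal V(\eta,\zeta)}\,d\eta=\int_{B_6}\int_{G\cap\Theta(Du(x),\zeta)}\frac{d\eta}{\mathcal V(\eta,\zeta)}\,dx\le|B_6| .
$$
Together with \eqref{lower}, this gives
$$
\int_G\frac{\mathcal V(\eta,\zeta)}{\mathcal V(\eta,C_*\zeta)}\,d\eta\le\frac{|B_6|}{g(\zeta)}\to0 .
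$$
Let $I_j$ be the mean value of $\log\mathcal V(\cdot,C_*^{-j})$ over $G$. By Jensen's inequality $I_{j+1}-I_j\to-\infty$, so $I_j/j\to-\infty$.

On the other hand, for each $\eta$ there is $p\in K$ with $Z(p,\eta)=0$, and $Z(p,\cdot)$ is $2L$-Lipschitz. Hence $\mathcal V(\eta,\zeta)\ge c\zeta^{n-1}$ and $I_j\ge-Cj$, a contradiction.\hfill$\Box$
\bigskip

\noindent{\it Proof of Theorem \ref{treg}}. We may assume $M_0\ge1$. By (H1) and (H3),
$$\Mm(D^2u)\le\mu(1+|Du|^2),\qquad\Mp(D^2u)\ge-\mu(1+|Du|^2).$$
Bounded solutions of these inequalities satisfy $\|u\|_{C^\sigma(B_{7/8})}\le C$, where $\sigma\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,\mu,M_0$ (see \cite{S1}).

We first prove a Lipschitz bound, following \cite{IL}. Let $\tau=\frac\sigma2\min\{\alpha,\beta\}$ and $\psi(r)=r-r^{1+\tau}/4$. Fix $x_0\in B_{3/4}$, and suppose that
$$u(y)-u(x)-L\psi(|y-x|)-2^9M_0|x-x_0|^2$$
has a positive maximum over $x,y\in\overline B_{1/8}(x_0)$. At a maximum point, with $r=|x-y|>0$,
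$$|x-x_0|<1/16,\qquad Lr+|x-x_0|^2\le Cr^\sigma .$$
So if $L$ is large, $r$ is small and the maximum is interior. The TPI applies with $\omega=Cr^\tau$, $A=L/r$, $\nu\ge cLr^{\tau-1}$ and $f+P^-\le CL^2\le CLr^{\sigma-1}$. It gives $r^\tau\le C(r^{2\tau}+r^\sigma)$, which is false for small $r$. Hence $u$ is $L$-Lipschitz in $B_{3/4}$, with $L$ depending only on the data.

Next, we claim that $\mathrm{fl}(u(x_0+\cdot),r)\to0$ as $r\to0$, uniformly in $x_0\in B_{1/2}$ and in all equations and solutions with the given data. If not, there are $u_j$, $x_j$ and $r_j\to0$ such that $(u_j(x_j+r_jx)-u_j(x_j))/r_j$ converges locally uniformly in $\R^n$ to an $L$-Lipschitz function $v$ which is not affine. By (H2), a subsequence of the rescaled operators converges to some $F_\infty\in\cF(C_0)$. The rescaled right-hand sides are at most $r_j\mu(1+L^2)$. So $F_\infty(D^2v,Dv)=0$, which contradicts Theorem \ref{tliou}.

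We conclude by Proposition \ref{pflat}, applied to the operator $F(X,p,u(x),x)$ in $B_r(x_0)$, with $\varepsilon=\varepsilon_0$ and $r$ small.\hfill$\Box$
\bigskip

\noindent{\it Proof of Theorem \ref{tdir}}. We first show that if $u\in C^2(\overline\Omega)$ solves \eqref{quasi} under (H1)--(H3), $u=g$ on $\partial\Omega$ and $|u|\le M_0$, then
\begin{equation}\label{global}
\|u\|_{C^{1,\gamma}(\overline\Omega)}\le C,
\end{equation}
with a possibly smaller $\gamma$, which does not depend on $M_0$ or $\mu$. Let $d=d(x)=\mathrm{dist}(x,\partial\Omega)$. For large $C_1$ the functions $v=e^{\pm C_1(u-g)}-1$ satisfy $\Mp(D^2v)\ge-C$ and vanish on $\partial\Omega$. The usual barrier gives $|u-g|\le Cd$. Theorem \ref{treg}, applied to $y\mapsto(u(x+dy)-u(x))/d$, then yields $|Du|\le C$ in $\Omega$.

So $|a_{ij}\partial_{ij}u|\le C$. By Krylov's boundary estimate (\cite[Theorem 9.31]{GT}, \cite{SS}), $Du$ is bounded in $C^\gamma(\partial\Omega)$, and $|u-\ell_{x_0}|\le C|x-x_0|^{1+\gamma}$, where $\ell_{x_0}$ is the tangent plane of $u$ at $x_0\in\partial\Omega$. Let $x_0$ be a boundary point nearest to $x$. For small $d$, Proposition \ref{pflat} in $B_d(x)$, with $\varepsilon=Cd^\gamma$, gives
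$$|Du-Du(x_0)|+d^\gamma[Du]_\gamma\le Cd^\gamma\quad\mbox{in }B_{d/2}(x).$$
These bounds and Theorem \ref{treg} imply \eqref{global}.
\smallskip

(i) Replace $b,g$ by $\sigma b,\sigma g$, $\sigma\in[0,1]$. The solutions are bounded independently of $\sigma$, by the sign condition at an interior extremum. By \eqref{global} and the Leray--Schauder theorem \cite[Theorem 11.4]{GT}, there is a solution for $\sigma=1$.
\smallskip

(ii) Let $\mathcal P$ be the cone of nonnegative functions in $C^{1,\gamma}(\overline\Omega)$. For $v\in\mathcal P$ and $t\ge0$, let $u=T_tv$ solve
$$
-a_{ij}(x,v,Dv)\partial_{ij}u=c(v+t)+\langle MDv,Dv\rangle+h\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega.
$$
By Schauder theory this is a compact homotopy in $\mathcal P$, whose fixed points are in $C^2(\overline\Omega)$. Let $u=T_tu$. Set $\nu_1=\mu_1/\Lambda$, $\nu_2=\mu_2/\lambda$ and $v_l=e^{\nu_lu}-1$. Then
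\begin{align}
-a_{ij}\partial_{ij}v_1&\ge\nu_1(1+v_1)\,c\,(u+t),\label{v1}\\
-a_{ij}\partial_{ij}v_2&\le\nu_2(1+v_2)\big(c\,(u+t)+h\big).\label{v2}
\end{align}
We use the boundary quantitative strong maximum principle and weak Harnack inequality of \cite{S2}, \cite{S3}. They state that if $v\ge0$ and $\Mm(D^2v)\le-f\le0$ in $\Omega$, then
$$
\|f\|_{L^\varepsilon(\Omega)}+\|v/d\|_{L^\varepsilon(\Omega)}\le C\inf_\Omega v/d,
$$
where $\varepsilon\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,\Omega$.

Let $m=\inf_\Omega v_1/d$. Fix a ball on which $c\ge c_0$ and $d\ge c_0$, for some $c_0>0$. By \eqref{v1},
$$(1+c_0m)\big(\log(1+c_0m)+\nu_1t\big)\le Cm.$$
Hence $m,t\le C$, and $\int_\Omega e^{\varepsilon\nu_1u}\le C$. With $\bar u=\max u$, the ABP inequality for \eqref{v2} gives
$$
e^{n\nu_2\bar u}\le C+C\int_\Omega e^{n\nu_2u}(1+u)^n\le C+C(1+\bar u)^ne^{(n\nu_2-\varepsilon\nu_1)\bar u}.
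$$
So $\bar u\le C$. By \eqref{global}, and since there are no fixed points for large $t$, the fixed point index of $T_0$ in a large ball of $\mathcal P$ is zero.

Now let $u=\sigma T_0u$, with $\sigma\in[0,1]$ and $\bar u\le1$. Then \eqref{v2} holds with $t=0$, and the ABP inequality gives $\bar u<1$ if $\|c\|_{L^n}+\|h\|_{L^n}$ is small. By \eqref{global} again, the index of $T_0$ in the intersection of the large ball with $\{\max u<1\}$ is one. So $T_0$ has a fixed point in this set and another outside it.\hfill$\Box$
\bigskip

\noindent{\it Proof of Theorem \ref{tex}}. (i) It suffices to take $\alpha=\frac{m-2}{2m-2}$, with an integer $m\ge4$. Write $z=x_1+ix_2=re^{i\vartheta}$ and set, in a small ball centered at the origin,
$$u=x_3+\frac1m\,\mathrm{Re}\,z^m-e^{x_3}r^{2m-2}.$$
Let $|X|$ be the Euclidean norm of a matrix. For $r>0$ set $N=D^2u/|D^2u|$ and $\sigma=\Delta u/|D^2u|$. A computation gives
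$$
\partial_1u-i\partial_2u=z^{m-1}\big(1+O(r^{m-2})\big),\qquad1-\partial_3u=e^{x_3}r^{2m-2},
$$
$$
\sqrt2\,(N_{11}-iN_{12})=e^{i(m-2)\vartheta}+O(r^{m-2}),\qquad\sigma=O(r^{m-2}).
$$
The terms $O(r^{m-2})$ keep this bound when differentiated in the coordinates $(\log r,\vartheta,x_3)$. In particular $|Du|^2=1-(1+o(1))r^{2m-2}$, so $|Du|$ has a maximum at the origin and is not constant. We claim that, off the set $\{r=0\}$,
\begin{equation}\label{compat}
|\sigma(x)-\sigma(y)|\le\tfrac18|N(x)-N(y)|+C|Du(x)-Du(y)|^\alpha .
\end{equation}
Let $r=r(x)\ge r(y)$ and $t=|Du(x)-Du(y)|/r^{2m-2}$. Fix a small $c=c(m)$. If $t\ge c$ or $|N(x)-N(y)|\ge c$, then \eqref{compat} follows from $\sigma=O(r^{m-2})$, provided the ball is small.

Otherwise both $(z(y)/z(x))^{m-1}$ and $e^{i(m-2)(\vartheta(y)-\vartheta(x))}$ are close to $1$. Hence so is $z(y)/z(x)$. The map
$$(\log r,\vartheta,x_3)\mapsto\big(\log(\partial_1u-i\partial_2u),\ \log(1-\partial_3u)\big)$$
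has differential close to a fixed invertible matrix, and its values at $x$ and $y$ differ by $O(t)$. So the coordinates of $x$ and $y$ differ by $O(t)$. Thus $|\sigma(x)-\sigma(y)|\le Cr^{m-2}t\le Cr^{m-2}t^\alpha$, which is \eqref{compat}.

By McShane's extension theorem, $\sigma=\Sigma(N,Du)$, where $|\Sigma|\le1/4$ and $\Sigma$ is $1$-Lipschitz for the metric $\frac18|N-N'|+C|p-p'|^\alpha$. Set
$$F(X,p)=\mathrm{tr}\,X-|X|\,\Sigma(X/|X|,p),\qquad F(0,p)=0.$$
The second term is $\frac12$-Lipschitz in $X$. So $F\in\cF(C_0)$ for some $C_0$, with $\lambda=1/2$ and $\Lambda=3/2$. The equation $F(D^2u,Du)=0$ holds for $r>0$ by construction, and for $r=0$ because $D^2u=0$ there.
\smallskip

(ii) For $(x,y)\in\R^2\times\R^2$ let
$$u=\frac{|x|^2-|y|^2}{\sqrt{|x|^2+|y|^2}} .$$
On the unit sphere, with $t=|x|^2-|y|^2$,
$$Du=(p,q)=\big((2-t)x,\,-(2+t)y\big),\qquad|p|^2-|q|^2=t^3 .$$
So $Du$ is injective on $S^3$, and its inverse is of class $C^{1/3}$. The second derivative of $u$ equals $2-t\ge1$ in a unit direction $(e,0)$ with $e\perp x$. It equals $-2-t\le-1$ in a unit direction $(0,e)$ with $e\perp y$. By a partition of unity there is a smooth positive definite matrix field $A$ on $S^3$ with $\mathrm{tr}(AD^2u)=0$, say $\lambda I\le A\le\Lambda I$.

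Define $a=A\circ(Du)^{-1}$ on $Du(S^3)$. Extend it to a symmetric $C^{1/3}$ field on $\R^4$, and compose with the projection onto the convex set $\{\lambda I\le A\le\Lambda I\}$. By homogeneity, $a_{ij}(Du)\partial_{ij}u=0$ away from the origin. Since $u$ is even, homogeneous of degree one and changes sign, no $C^1$ function touches it from either side at the origin. So $u$ is a viscosity solution in $\R^4$, and is not $C^1$. For $n>4$, add to the operator the Laplacian in the remaining variables.\hfill$\Box$

\end{document}
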